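\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ot}{\mathbin{\hat\otimes}}
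\newcommand{\ext}{\bigwedge\nolimits^{\!*}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Vor}{Vor}

\title{The kernel of the bulk-boundary map for aperiodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary maps in real and complex $K$-theory obtained by cutting a Delone set along hyperplanes. We extend the Bourne--Mesland factorisation of the bulk $KK$-cycle to sharp boundaries of any direction and codimension. For lattices with finite local complexity we then determine exactly which topological phases a boundary detects. The half-space algebra is $KK$-equivalent to the algebra of the layers parallel to the boundary, so a phase has trivial boundary class if and only if it is layered. For generic boundaries of codimension $m$, the kernel of the boundary map consists precisely of the phases of dimension less than $m$, in the sense of the skeleton filtration of the hull.
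\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The bulk-boundary correspondence is usually proved as an implication: if a certain index of an insulator is non-zero, then cutting the material closes its spectral gap. For a quasicrystal this leaves much of the classification untouched. The $K$-theory of the observable algebra has many classes whose strong index vanishes, and a flat cut need not be parallel to any vector joining two sites. The aim of this paper is to decide which $K$-theory classes such a cut detects.

Our starting point is the work of Bourne and Mesland~\cite{BM}. Let $\calG$ be the transversal groupoid of a Delone set in $\R^d$, with unit space $\Omega_0$ and twist $\sigma$, and put $A=C^*_r(\calG,\sigma)$. The position operators define a class $\lambda\in KK^d(A,C(\Omega_0))$, and pairing with $\lambda$ gives the strong index. The main theorem of~\cite{BM} (Theorems 3.5 and 3.6 there) factorises $\lambda$ through the algebra of the subgroupoid $\Upsilon$ of translations parallel to a boundary. For the boundary map $\partial$ on $K_*(A)$, it yields
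\begin{equation}\label{eq:old}
  \Ker\partial\subset\Ker(\,\cdot\,\ot_A\lambda).
\end{equation}
We improve this theorem in three steps.

First, we remove a restriction on the boundary. The factorisation through $\Upsilon$ needs a properness hypothesis that is not stated in~\cite{BM}, and it fails for $\Z^2$ cut at an irrational slope (Example~\ref{ex:irrational}). We work instead with the space $Y_v$ of sharp cuts with normal $v$ and its half-space extension
\[
  0\to\calE_v\to\calT_v\to A\to0 .
\]
For every Delone set and all linearly independent normals $V=(v_1,\dots,v_m)$, Theorem~\ref{thm:factorisation} factorises the bulk class through the iterated boundary class $\partial_V$. With finite local complexity the result is an identity $\partial_V\ot\mu_V=\pm\lambda$ in $KK^d(A,C(\Omega_0))$. In general $\Omega_0$ must be replaced by a compact extension, and Example~\ref{ex:pump} shows that this cannot be avoided.

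Second, we replace the inclusion~\eqref{eq:old} by an exact description of the kernel. Assume only that the subgroupoid $\Upsilon_v$ of translations orthogonal to $v$ has a Haar system, which is needed to define its $C^*$-algebra. With finite local complexity this holds for \emph{every} $v$. Theorem~\ref{thm:halfspace} shows that the natural map $C^*_r(\Upsilon_v,\sigma)\to\calT_v$ is a $KK$-equivalence. Hence there is a long exact sequence
\begin{equation}\label{eq:introLES}
  \cdots\to K_n(C^*_r(\Upsilon_v,\sigma))\to K_n(A)\xrightarrow{\ \partial_v\ }K_{n-1}(\calE_v)\to K_{n-1}(C^*_r(\Upsilon_v,\sigma))\to\cdots .
\end{equation}
A phase therefore has trivial boundary class exactly when it comes from decoupled layers parallel to the cut. For a quasicrystal and almost every $v$ the layers are single sites, so every phase that is not atomic is visible at the boundary.

Third, we compute the kernel in every codimension. With finite local complexity, the skeleta of the Voronoi tiling filter $K_*(A)$ by subgroups $F_0\subset F_1\subset\dots\subset F_d=K_*(A)$. Here $F_0$ is the group of atomic phases and $F_{d-1}$ is the right-hand side of~\eqref{eq:old}. Theorem~\ref{thm:kernel} states that
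\begin{equation}\label{eq:introker}
  \Ker\partial_V=F_{m-1},\qquad 1\le m\le d,
\end{equation}
whenever no $v_j$ is orthogonal to a vector joining two distinct sites. All three results hold for real and complex algebras and for arbitrary twists. They are integral statements, so they include torsion classes.

Let us compare these results with the literature. The equality of strong bulk and edge indices is known in great generality through Roe algebras~\cite{Kubota,EM}, most recently for curved boundaries in all dimensions by Martinian and Stoiber~\cite{MS}; see~\cite{Li} for the relation with the groupoid picture. For models on $\Z^d$, weak Chern numbers at irrational boundaries are treated by Schulz-Baldes and Stoiber~\cite{SBS}; see also~\cite{OPScones}. These results give sufficient conditions for a boundary class to be non-zero. The groupoid description of sharp boundaries is due to Prodan~\cite{Prodan} and was developed in~\cite{OPS}.

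The sequence~\eqref{eq:introLES} is known in two special situations. For suitable integer-valued heights it is the sequence of Pimsner--Voiculescu~\cite{PV} or of Rennie--Robertson--Sims~\cite{RRS}, and~\cite{BM} applies the latter when $d=1$. For subgroups of $\R$ it goes back to Ji--Kaminker~\cite{JK} and Xia~\cite{Xia}, and Cuntz--Echterhoff--Li~\cite{CEL} allow a coefficient algebra. Neither covers a general quasicrystal. There the heights are typically dense, and even if the sites are labelled by $\Z^d$, the height is a cocycle rather than a linear function of the label. To our knowledge, \eqref{eq:introLES} for Delone sets with $d\ge2$ and the formula~\eqref{eq:introker} are new.

Several of our tools are borrowed. The computation of Kasparov products follows~\cite{BKR,BM}, and signed distance functions represent extension classes in~\cite{MS}. Filling the gaps of a cut line with intervals resembles the augmentation of one-dimensional hulls in~\cite{KP,KS}. The inductions in Section~\ref{sec:higher} are modelled on the ghost lemma for triangulated categories~\cite{Christensen}.

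We do not compute the kernel when $\Upsilon_v$ has no Haar system, as is typical for amorphous lattices. In that case we prove only the factorisation.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation, proves a vanishing lemma for actions of the transversal groupoid and constructs the $KK$-cycles we need. Section~\ref{sec:factorisation} introduces the space of cuts and proves the factorisation. The half-space algebra is computed in Section~\ref{sec:halfspace} and higher codimension is treated in Section~\ref{sec:higher}. Section~\ref{sec:applications} gives consequences for the spectrum of half-space Hamiltonians, together with examples.

\section{Preliminaries on Delone groupoids and $KK$-cycles}\label{sec:prelim}

\subsection{Kasparov modules}
We work with separable $C^*$-algebras over $\F=\R$ or $\C$, and $K$ and $KK$ denote the corresponding real or complex theory~\cite{Kasparov,Blackadar,Schroder}. We put $KK^m(A,B)=KK(A\ot Cl_{0,m},B)$, so a class in this group maps $K_n(A)$ to $K_{n-m}(B)$. On $\ext\R^m$ let $\gamma^j=e_j\wedge{}+\iota(e_j)$ and $\rho^j=e_j\wedge{}-\iota(e_j)$. The $\rho^j$ generate the action of $Cl_{0,m}$.

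Let $A$ act on a $C^*$-module $E_B$ and let $a_1,\dots,a_m$ be commuting self-adjoint regular operators on $E$. In this paper they always multiply by continuous real functions. Suppose that each $a_j$ has bounded commutators with a fixed dense $*$-subalgebra of $A$, and that $f(1+\sum_ja_j^2)^{-1}$ is compact for $f\in A$. We then write
\[
  [E;a_1,\dots,a_m]=\Big[\Big(A\ot Cl_{0,m},\ E\ot\ext\R^m,\ \sum_{j=1}^m a_j\ot\gamma^j\Big)\Big]\in KK^m(A,B).
\]
For $g\in GL_m(\R)$ we have
\begin{equation}\label{eq:sign}
  [E;ga]=\sgn(\det g)\,[E;a].
\end{equation}
Indeed, a path in $GL_m(\R)$ gives a homotopy, and the odd unitary $\gamma^1$ identifies the cycle of $(-a_1,a_2,\dots,a_m)$ with the inverse of the cycle of $a$.

An algebra $B$ is \emph{$KK$-contractible} if $KK(B,B)=0$. We use the following results.

\begin{enumerate}
\item[(K1)] A semisplit extension $0\to I\to T\to Q\to0$ has a class in $KK^1(Q,I)$. This class is natural for morphisms of extensions and gives the connecting maps of long exact sequences in both variables~\cite{Kasparov,Blackadar}. So $T$ is $KK$-contractible if $I$ and $Q$ are, and the class is invertible if $T$ is $KK$-contractible. A cycle $[I;a]$ is the class of the extension with Busby invariant $f\mapsto\chi(a)f \bmod I$, where $\chi(t)=\frac12(1+t(1+t^2)^{-1/2})$.
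\item[(K2)] For an action of $\R^d$ on a complex algebra $B$, the algebras $B$ and $B\rtimes\R^d$ are $KK$-equivalent up to a shift of degree by $d$~\cite{FS}.
\item[(K3)] A real algebra $B$ is $KK$-contractible if its complexification is. This follows from the exact sequence $KK_{q-1}(B,B)\xrightarrow{\eta}KK_q(B,B)\to KK_q(B_\C,B_\C)$ of~\cite{Schick}, because $\eta^3=0$.
\item[(K4)] \cite[Theorem 13]{Kucerovsky} An unbounded Kasparov module $(E_1\ot_BE_2,D)$ represents the product of $(E_1,D_1)$ and $(E_2,D_2)$ under the following conditions, where $T_\xi\psi=\xi\ot\psi$. For homogeneous $\xi$ spanning a dense subspace of $E_1$, the graded commutator of $D\oplus D_2$ with $\left(\begin{smallmatrix}0&T_\xi\\T_\xi^*&0\end{smallmatrix}\right)$ is bounded. Moreover $\Dom D\subset\Dom(D_1\ot1)$, and the form $((D_1\ot1)\psi\mid D\psi)+(D\psi\mid(D_1\ot1)\psi)$ is bounded below on $\Dom D$.
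\end{enumerate}

In products we identify $\ext\R^m\ot\ext\R^k$ with $\ext\R^{m+k}$, listing the generators of the first factor first.

\begin{lemma}\label{lem:product}
Let $A$ act non-degenerately on $B$ by multipliers, and let $\pi$ be a non-degenerate representation of $B$ on $E_C$. Suppose that the three classes below are defined. Suppose also that the dense $*$-subalgebra $\calB\subset B$ used for the second class satisfies $a_j\calB\subset\calB$ for all $j$. Then
\[
 [B;a_1,\dots,a_m]\ot_B[E;b_1,\dots,b_k]=[E;\pi(a_1),\dots,\pi(a_m),b_1,\dots,b_k].
\]
\end{lemma}
\begin{proof}
We have $B\otimes_BE=E$. Take $\xi=f\ot\alpha$ with $f\in\calB$ and $\alpha\in\ext\R^m$. The entries of the commutator in (K4) are combinations, with constant matrix coefficients, of $\pi(a_jf)$, $[b_j,\pi(f)]$ and their adjoints. These are bounded. The operator on the right-hand side is $D=D'+D''$, where $D'=\sum_j\pi(a_j)\ot\gamma^j=D_1\ot1$ anticommutes with $D''$. Hence $D^2=D'^2+D''^2$, which gives the inclusion of domains. The form in (K4) equals $2(D'\psi\mid D'\psi)\ge0$.
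\end{proof}

\subsection{The transversal groupoid and its actions}
Fix $d\ge1$ and $0<r<R$. By a Delone set we mean a subset of $\R^d$ whose points, called \emph{sites}, are at mutual distance at least $r$, and which meets every closed ball of radius $R$. Delone sets are topologised by weak-$*$ convergence of their counting measures. Let $\Omega$ be a non-empty compact translation invariant space of Delone sets, for instance the hull of one such set. Put
\[
  \Omega_0=\{\omega\in\Omega:0\in\omega\},\qquad \calG=\{(\omega,x)\in\Omega_0\times\R^d:x\in\omega\}.
\]
With the product $(\omega,x)(\omega-x,y)=(\omega,x+y)$, the space $\calG$ is a Hausdorff \'etale groupoid equivalent to $\Omega\rtimes\R^d$; see~\cite[Section 2]{BM}. We fix a continuous normalised $2$-cocycle $\sigma$ on $\calG$, with values in $\T$ if $\F=\C$ and in $\{\pm1\}$ if $\F=\R$.

We say that $\Omega$ has \emph{finite local complexity} if for each $L$ there are finitely many patches $\omega\cap B(0;L)$ with $\omega\in\Omega_0$. In that case $\bigcup_{\omega\in\Omega_0}\omega$ is locally finite, and these patches are locally constant functions of $\omega\in\Omega_0$.

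A \emph{$\calG$-space} is a second countable locally compact Hausdorff space $W$ with a continuous map $w\mapsto\omega_w\in\Omega_0$ and a continuous operation $(w,x)\mapsto w-x$, defined for $x\in\omega_w$, such that
\[
 \omega_{w-x}=\omega_w-x,\qquad w-0=w,\qquad (w-x)-y=w-(x+y).
\]
The pairs $(w,x)$ form an \'etale groupoid $W\rtimes\calG$, to which we pull back $\sigma$. We write
\[
  A(W)=C^*_r(W\rtimes\calG,\sigma),\qquad A=A(\Omega_0),\qquad \iota_W\colon C_0(W)\hookrightarrow A(W).
\]
The fibre product over $\Omega_0$ is denoted by $W*W'$, and we reorder its factors without comment.

The groupoids $W\rtimes\calG$ are amenable~\cite{ADR}. Their twisted algebras are therefore nuclear, and the full and reduced completions agree~\cite{Takeishi,SW}. Proper equivariant maps induce $*$-homomorphisms by pull-back, and $A(Z)$ acts non-degenerately on $A(Z*W)$ by multipliers. An open invariant set $U\subset W$ gives a semisplit extension
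\[
  0\to A(U)\to A(W)\to A(W\setminus U)\to0.
\]
If $T\subset W$ is clopen and meets every orbit, then the algebra of the reduction of $W\rtimes\calG$ to $T$ is the full corner $1_TA(W)1_T$. Its inclusion in $A(W)$ is a $KK$-equivalence.

\begin{defn}
A \emph{marking} of a $\calG$-space $W$ is a continuous map $\nu\colon W\to\R^d$ such that $\nu(w)\in\omega_w$ and $\nu(w-x)=\nu(w)-x$.
\end{defn}

A marking of $W$ also marks $Z*W$ and every locally closed invariant subspace of $W$.

\begin{lemma}\label{lem:marked}
Let $\nu$ be a marking of $W$ and $T=\nu^{-1}(0)$. Then $C_0(T)$ is a full corner of $A(W)$. In particular, $\iota_W$ is surjective on $K$-theory.
\end{lemma}
\begin{proof}
The set $T$ is clopen, because $|\nu|\ge r$ on its complement. We have $w-x\in T$ if and only if $x=\nu(w)$. So $T$ meets every orbit, and the reduction to $T$ consists of units.
\end{proof}

\subsection{A vanishing lemma}
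Let $\calR=\Omega_0\times\R^d$ with the action $(\omega,u)-x=(\omega-x,u-x)$. In the next lemma it is essential that the homeomorphism is not required to be equivariant.

\begin{lemma}\label{lem:vanishing}
Let $W$ be a $\calG$-space that is homeomorphic to $\Omega_0\times(0,1]$ as a space over $\Omega_0$. Then $A(Z*W)$ is $KK$-contractible for every $\calG$-space $Z$.
\end{lemma}
\begin{proof}
By (K3) we may assume $\F=\C$. Let $k\in\R^d$ act on $A(Z*W)$ by multiplying a function on the groupoid by $e^{ik\cdot x}$. The Fourier transform identifies the crossed product with the algebra of the skew product groupoid~\cite[Chapter II, Theorem 5.7]{Renault}, which is $A(Z*W*\calR)$. By (K2) it suffices to show that this algebra is $KK$-contractible.

Cover $\ol{B(0;R)}$ by open balls $B(y_i;r/2)$, $1\le i\le N$. The sets
\[
  U_i=\{(\omega,u)\in\calR:\omega\cap B(u+y_i;r/2)\ne\emptyset\}
\]
are open and invariant, and they cover $\calR$. The intersection in this formula is a single site, which defines a marking of $U_i$. So $D_i=U_i\setminus\bigcup_{l<i}U_l$ is marked. Let $T_i\subset D_i$ be the zero set of its marking.

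The algebra $A(Z*W*\calR)$ has a finite filtration by ideals with subquotients $A(Z*W*D_i)$. By Lemma~\ref{lem:marked}, the $i$-th subquotient is $KK$-equivalent to
\[
 C_0(Z*W*T_i)\cong C_0\big((Z*T_i)\times(0,1]\big),
\]
which is contractible. Now apply (K1).
\end{proof}

\subsection{Height functions and unbounded $KK$-cycles}

\begin{defn}
A \emph{height function} on a $\calG$-space $W$, with normals $v_1,\dots,v_m\in\R^d$, is a proper continuous map $\delta\colon W\to\R^m$ such that each function
\[
  (w,x)\mapsto\delta_j(w-x)-\delta_j(w)-v_j\cdot x
\]
is bounded on $W\rtimes\calG$.
\end{defn}

\begin{lemma}\label{lem:height}
Let $\delta$ be a height function on $W$ and let $Z$ be a $\calG$-space.
\begin{enumerate}
\item The class $\beta_Z(W,\delta)=[A(Z*W);\delta_1,\dots,\delta_m]\in KK^m(A(Z),A(Z*W))$ is defined.
\item If $\delta'$ is a height function on $W'$, then $(\delta,\delta')$ is one on $W*W'$, and
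\[
 \beta_Z(W,\delta)\ot\beta_{Z*W}(W',\delta')=\beta_Z(W*W',(\delta,\delta')).
\]
Exchanging $W$ and $W'$ changes this product at most by a sign.
\item Let $m=1$ and let $H$ be a $\calG$-space containing a closed invariant copy of $\Omega_0$ with complement $W$. Suppose that setting $\delta=\infty$ on this copy gives a proper continuous map $H\to(-\infty,\infty]$. Then $\beta_Z(W,\delta)$ is the class of
\[
 0\to A(Z*W)\to A(Z*H)\to A(Z)\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schur test and uniform discreteness, a bounded continuous function on $(Z*W)\rtimes\calG$ that vanishes for large $|x|$ is a multiplier of $A(Z*W)$. It lies in $A(Z*W)$ if it also vanishes at infinity.

Let $f\in C_c(Z\rtimes\calG,\sigma)$. The commutator $[\delta_j,f]$ is the function $(\delta_j(w)-\delta_j(w-x))f(z,x)$, so it is a multiplier. Since $\delta$ is proper, $f(1+|\delta|^2)^{-1}$ lies in $A(Z*W)$. This proves (1). Part (2) follows from Lemma~\ref{lem:product}, with $\calB$ the compactly supported functions, and from~\eqref{eq:sign}.

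In (3), the function $\chi(\delta)$ belongs to $C_0(H)$ and equals $1$ on the copy of $\Omega_0$. So $\chi(\delta)f\in A(Z*H)$ is a lift of $f\in A(Z)$, and (K1) applies.
\end{proof}

We omit $Z$ from the notation when $Z=\Omega_0$. The map $(\omega,u)\mapsto-u$ is a height function on $\calR$ with normals $e_1,\dots,e_d$. Its class
\[
  \theta_Z=\beta_Z(\calR,-u)\in KK^d(A(Z),A(Z*\calR))
\]
is a form of the Connes--Thom class.

\begin{cor}\label{cor:thom}
The class $\theta_Z$ is invertible for every $\calG$-space $Z$.
\end{cor}
\begin{proof}
The space $\calR$ is the fibre product of $d$ spaces $\Omega_0\times\R$, one for each coordinate. Apply Lemma~\ref{lem:height}(3) to each of them, with $H=\Omega_0\times[-\infty,\infty)$. By Lemma~\ref{lem:vanishing} and (K1) the resulting classes are invertible. Their product is $\theta_Z$ by Lemma~\ref{lem:height}(2).
\end{proof}

\subsubsection{Bulk and edge cycles}
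Let $\Xi$ be a compact subset of a $\calG$-space $W$ and let $p\colon\Xi\to\Omega_0$ be the projection. Denote by $E_\Xi$ the $C^*$-module over $C(\Xi)$ with fibres $\ell^2(\omega_w)$, obtained by completing the compactly supported continuous functions on $\{(w,x):w\in\Xi,\ x\in\omega_w\}$. The regular representations give a non-degenerate action of $A(W)$,
\[
 (\pi(f)\psi)(w,x)=\sum_{y\in\omega_w}\sigma\big((\omega_w-x,y-x),(\omega_w-y,-y)\big)\,f(w-x,y-x)\,\psi(w,y).
\]
In particular, a function $g$ on $W$ multiplies by $g(w-x)$. Let $X_v$ be multiplication by $v\cdot x$. For $\Xi=W=\Omega_0$ we obtain the \emph{bulk class}
\[
  \lambda=[E_{\Omega_0};X_{e_1},\dots,X_{e_d}]\in KK^d(A,C(\Omega_0)).
\]
This is the class $[{}_d\lambda_{\Omega_0}]$ of~\cite{BM}, up to the sign $(-1)^d$ that comes from labelling the arrow $(\omega-x,-x)$ by $x$.

\begin{prop}\label{prop:general}
Let $v_1,\dots,v_d$ be a basis of $\R^d$ and let $\delta$ be a height function on $W$ with normals $v_1,\dots,v_m$. For every compact $\Xi\subset W$ the class
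\[
  \mu=[E_\Xi;X_{v_{m+1}},\dots,X_{v_d}]\in KK^{d-m}(A(W),C(\Xi))
\]
is defined, and
\[
  \beta(W,\delta)\ot_{A(W)}\mu=\sgn\det(v_1,\dots,v_d)\ \lambda\ot_{C(\Omega_0)}[p^*].
\]
\end{prop}
\begin{proof}
As $\delta$ is bounded on $\Xi$, the operator $\pi(\delta_j)-X_{v_j}$ is bounded for $j\le m$.

A continuous function of $(w,x)$ that tends to zero as $|x|\to\infty$, uniformly in $w$, acts compactly on $E_\Xi$. Indeed, a partition of unity reduces this to functions with compact support in $\Xi\times B(y;r/2)$, and these act as rank-one operators. If $g\in C_c(W)$, then $v_1\cdot x,\dots,v_m\cdot x$ are bounded on the support of $g(w-x)$. Hence $\pi(g)(1+\sum_{j>m}X_{v_j}^2)^{-1}$ is compact. The commutators of $X_{v_j}$ with $C_c(W\rtimes\calG,\sigma)$ lie in that algebra. So $\mu$ is defined.

The class $[E_\Xi;\pi(\delta_1),\dots,\pi(\delta_m),X_{v_{m+1}},\dots,X_{v_d}]$ is defined and equals $[E_\Xi;X_{v_1},\dots,X_{v_d}]$, because the two operators differ by a bounded one. By Lemma~\ref{lem:product} it is the required product. Since $E_\Xi=E_{\Omega_0}\otimes_{p^*}C(\Xi)$, Equation~\eqref{eq:sign} completes the proof.
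\end{proof}

\section{Factorisation for sharp boundaries}\label{sec:factorisation}

\subsection{The space of cuts}
Let $\calW$ be the set of pairs $(\omega,f)$ with $\omega\in\Omega_0$ and $f\colon\omega\to[0,1]$. We topologise it using $\omega$ and the measure $\sum_xf(x)\delta_x$. Thus $(\omega_n,f_n)\to(\omega,f)$ means that $\omega_n\to\omega$ and that $f_n(x_n)\to f(x)$ whenever $\omega_n\ni x_n\to x$. Translation makes $\calW$ a compact $\calG$-space. We identify a subset $S\subset\omega$ with its indicator function.

\begin{defn}
For a unit vector $v$, let $\ol Y_v\subset\calW$ be the closure of the set of pairs
\[
 \big(\omega,\{x\in\omega:v\cdot x\ge t\}\big),\qquad\omega\in\Omega_0,\quad t\in\R.
\]
Let $H_v\subset\ol Y_v$ consist of the pairs $(\omega,S)$ with $S\neq\emptyset$, and let $Y_v\subset H_v$ consist of those with $S\ne\omega$.
\end{defn}

For each $(\omega,S)\in\ol Y_v$ there is a $t\in[-\infty,\infty]$ such that
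\begin{equation}\label{eq:sandwich}
  \{x\in\omega:v\cdot x>t\}\subset S\subset\{x\in\omega:v\cdot x\ge t\}.
\end{equation}
The conditions $S=\emptyset$ and $S=\omega$ each define a closed invariant copy of $\Omega_0$. For every $\calG$-space $Z$ we therefore have an extension
\begin{equation}\label{eq:extension}
  0\to A(Z*Y_v)\to A(Z*H_v)\to A(Z)\to0 .
\end{equation}
We write $\partial_v$ both for its class and for its connecting map. This map commutes with restriction to closed invariant subsets of $Z$, and with the maps induced by inclusions of open invariant subsets.

The set $\{0\in S\}$ is compact and open in $H_v$, and it meets every orbit. Its indicator function $\Pi_v$ is a full projection in $A(H_v)$. We define the \emph{half-space algebra} and the \emph{edge algebra} by
\[
  \calT_v=\Pi_vA(H_v)\Pi_v,\qquad\calE_v=\Pi_vA(Y_v)\Pi_v .
\]
In the regular representation at $(\omega,S)$, the algebra $\calT_v$ acts on $\ell^2(S)$. It contains the compressions of all bulk observables, and the elements of $\calE_v$ decay away from the cut. The extension $0\to\calE_v\to\calT_v\to A\to0$ is a full corner of~\eqref{eq:extension} for $Z=\Omega_0$, and we identify their $K$-theory sequences.

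\begin{lemma}\label{lem:distance}
The signed distance $\delta_v(\omega,S)=\dist(0,\omega\setminus S)-\dist(0,S)$ is a height function on $Y_v$ with normal $v$, and $\partial_v=\beta_Z(Y_v,\delta_v)$.
\end{lemma}
\begin{proof}
Both distances are continuous maps $\ol Y_v\to[0,\infty]$, and at each point one of them vanishes. So $\delta_v\colon\ol Y_v\to[-\infty,\infty]$ is continuous. It equals $-\infty$ exactly when $S=\emptyset$ and $+\infty$ exactly when $S=\omega$. By compactness, its restrictions $H_v\to(-\infty,\infty]$ and $Y_v\to\R$ are proper.

Let $y\in Y_v$ and take $t$ as in~\eqref{eq:sandwich}. Since every closed ball of radius $R$ contains a site, $|\delta_v(y)+t|\le2R$. For $y-x$ we may use the parameter $t-v\cdot x$. Hence $|\delta_v(y-x)-\delta_v(y)-v\cdot x|\le4R$. The last claim is Lemma~\ref{lem:height}(3).
\end{proof}

\begin{defn}
Let $\Upsilon_v=\{(\omega,x)\in\calG:v\cdot x=0\}$. We call $v$ \emph{admissible} if $\Upsilon_v$ is open in $\calG$, and \emph{generic} if $\Upsilon_v$ is the unit space $\Omega_0$.
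\end{defn}

Admissibility means that $(\omega,x)\mapsto\sgn(v\cdot x)$ is continuous. It is equivalent to $\Upsilon_v$ being \'etale, that is, having a Haar system. Generic directions are admissible. With finite local complexity, $(\omega,x)\mapsto x$ is locally constant and has countable range. In that case every direction is admissible, and every direction outside a countable union of hyperplanes is generic.

\subsection{Factorisation}
Let $V=(v_1,\dots,v_m)$ be linearly independent unit vectors and put $Y_V=Y_{v_1}*\dots*Y_{v_m}$. The algebra $A(Y_V)$ describes observables concentrated near the intersection of $m$ cuts. The product of $m$ successive extensions~\eqref{eq:extension} is a class
\[
  \partial_V=\partial_{v_1}\ot\cdots\ot\partial_{v_m}\in KK^m(A,A(Y_V)),
\]
which takes the place of $[{}_d\lambda_{d-m}]$ in~\cite{BM}.

Write $S_v(\omega)=\{x\in\omega:v\cdot x\ge0\}$, and let $\Xi_V\subset Y_V$ be the closure of the image of
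\begin{equation}\label{eq:section}
  \Omega_0\ni\omega\mapsto(\omega,S_{v_1}(\omega),\dots,S_{v_m}(\omega)).
\end{equation}
It is compact, because $|\delta_{v_j}|\le2R$ on it. The projection $p\colon\Xi_V\to\Omega_0$ is surjective. Complete $V$ to a basis $v_1,\dots,v_d$ and define the \emph{edge class}
\[
  \mu_V=[E_{\Xi_V};X_{v_{m+1}},\dots,X_{v_d}]\in KK^{d-m}(A(Y_V),C(\Xi_V)).
\]

\begin{thm}\label{thm:factorisation}
For every $\Omega$, $\sigma$ and $V$,
\[
  \partial_V\ot_{A(Y_V)}\mu_V=\sgn\det(v_1,\dots,v_d)\ \lambda\ot_{C(\Omega_0)}[p^*].
\]
If $v_1,\dots,v_m$ are admissible, in particular if $\Omega$ has finite local complexity, then $p$ is a homeomorphism and this is a factorisation of $\lambda$ itself.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:distance} and~\ref{lem:height}(2) give $\partial_V=\beta(Y_V,(\delta_{v_1},\dots,\delta_{v_m}))$. Proposition~\ref{prop:general} shows that $\mu_V$ is defined and gives the formula. For admissible directions the section~\eqref{eq:section} is continuous, so its image is already closed.
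\end{proof}

As $p$ is surjective, evaluation shows that the spectral triple on $\ell^2(\omega)$ factorises through $\partial_V$ for every $\omega\in\Omega_0$, with no hypothesis on the directions.

\begin{remark}
Let $\Upsilon$ be the kernel of the cocycle $c(\omega,x)=(x_{k+1},\dots,x_d)$. Suppose that $\Upsilon$ is open and that $c$ is proper on $\calG/\Upsilon$. Then $-c$ is a height function on $\calG/\Upsilon$, and $A(\calG/\Upsilon)$ is Morita equivalent to $C^*_r(\Upsilon,\sigma)$. Proposition~\ref{prop:general} for the basis $e_{k+1},\dots,e_d,e_1,\dots,e_k$ then recovers~\cite[Theorem 3.6]{BM}, with its sign $(-1)^{k(d-k)}$.
\end{remark}

\subsection{Two examples}
The first example shows that $C^*_r(\Upsilon_v,\sigma)$ cannot serve as the edge algebra in general. The second shows that $\Xi_V$ cannot always be replaced by $\Omega_0$. In both, $d=2$, $\F=\C$ and $\sigma=1$.

\begin{example}\label{ex:irrational}
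Rotate $\Z^2$ so that no non-zero lattice vector is horizontal. Then $\Omega_0$ is a point, $A\cong C(\T^2)$ and $C^*_r(\Upsilon_{e_2})=\C$. The class $\lambda$ is the Dirac class of the torus, which pairs to $\pm1$ with the Bott element. Since $KK^1(\C,\C)=0$, it is not a product of two odd classes over $C^*_r(\Upsilon_{e_2})$. So \cite[Theorem 3.5]{BM} does not hold for this lattice. The operator $X_{e_2}$ has dense point spectrum here, and its resolvent is not compact.
\end{example}

\begin{example}\label{ex:pump}
Let $\Omega$ be the hull of
\[
  \calL=\Z^2\cup\big\{\big(n+\tfrac13,\ k+\tfrac12\log(1+|k|)\big):n,k\in\Z\big\}.
\]
Every member of $\Omega$ is invariant under translation by $e_1$. Its sites lie in columns of two types, corresponding to the two terms above, and the horizontal spacing distinguishes them. The transversal contains the circle of lattices $\omega_s=\Z^2\cup(\Z^2+(\frac13,s))$, $s\in\R/\Z$.

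Let $U\in A$ be the unitary that shifts the columns of the second type by $e_1$ and fixes the other sites. It commutes with $\Pi_{e_2}$, so it lifts to a unitary in $\calT_{e_2}$ and $\partial_{e_2}[U]=0$.

The direction $e_1$ is admissible. The element $\Pi_{e_1}U\Pi_{e_1}$ is an isometry, and its defect is the projection $g\in C_c(Y_{e_1})$ onto the leftmost column of the second type in $S$. By Theorem~\ref{thm:factorisation},
\[
  [U]\ot_A\lambda=\pm[gE_{\Omega_0};X_{e_2}]\in K_1(C(\Omega_0)).
\]
Over the circle $\{\omega_s\}$ this is the family of position operators on $\ell^2(\Z+s)$, which has spectral flow one. Thus $[U]\ot_A\lambda\neq0$, and $\lambda$ does not factorise through $\partial_{e_2}$.
\end{example}

\section{The $K$-theory of the half-space algebra}\label{sec:halfspace}

In this section $v$ is admissible. For a $\calG$-space $Z$, the open subgroupoid $Z\rtimes\Upsilon_v$ gives a subalgebra
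\[
  i\colon B_v(Z)=C^*_r(Z\rtimes\Upsilon_v,\sigma)\hookrightarrow A(Z).
\]
A \emph{layer} of $\omega$ is a non-empty set of the form $\{x\in\omega:v\cdot x=t\}$. The elements of $B_v(Z)$ do not couple different layers.

\begin{thm}\label{thm:halfspace}
Let $v$ be admissible. For every $\calG$-space $Z$, the map
\[
  j\colon B_v(Z)\to A(Z*H_v),\qquad j(b)=\Pi_vb,
\]
is a $*$-homomorphism and a $KK$-equivalence. In particular, $j\colon C^*_r(\Upsilon_v,\sigma)\to\calT_v$ is a $KK$-equivalence. There is a long exact sequence
\[
 \cdots\to K_n(B_v(Z))\xrightarrow{\ i_*\ }K_n(A(Z))\xrightarrow{\ \partial_v\ }K_{n-1}(A(Z*Y_v))\to K_{n-1}(B_v(Z))\to\cdots .
\]
\end{thm}

The layers may have dense heights, so there need not be a shift from one layer to the next. In its place we use a space in which the layers are filled continuously, one at a time.

\subsection{Partially filled layers}
Let $\calP_v\subset\calW$ be the set of pairs $(\omega,f)$ such that, for all $x,y\in\omega$,
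\begin{equation}\label{eq:profile}
  f(x)=f(y)\ \text{ if }v\cdot x=v\cdot y,\qquad\quad f(x)\big(1-f(y)\big)=0\ \text{ if }v\cdot x<v\cdot y .
\end{equation}
This set is invariant. It is closed because $\sgn(v\cdot(y-x))$ depends continuously on $(\omega,x,y)$.

The $\{0,1\}$-valued members of $\calP_v$ are the sets $\{v\cdot x\ge t\}$ and $\{v\cdot x>t\}$ with $t\in[-\infty,\infty]$. They form a closed set in which the sets $\{v\cdot x\geq t\}$ with $t\in\R$ are dense. This set is therefore $\ol Y_v$. Every other member of $\calP_v$ takes a value in $(0,1)$ on exactly one layer, equals $1$ above that layer and equals $0$ below it. Put
\[
  \calP_v^\times=\calP_v\setminus\{f=0\},\qquad O_v=\calP_v\setminus\ol Y_v .
\]
Then $O_v$ is open and invariant in $\calP_v^\times$, with complement $H_v$.

\begin{lemma}\label{lem:interval}
As a space over $\Omega_0$, $\calP_v^\times$ is homeomorphic to $\Omega_0\times(0,1]$.
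\end{lemma}
\begin{proof}
By uniform discreteness, the function
\[
  M(\omega,f)=\sum_{x\in\omega}e^{-|x|}f(x)\Big/\sum_{x\in\omega}e^{-|x|}
\]
is continuous. We claim that it maps each fibre of $\calP_v$ bijectively onto $[0,1]$.

Let $f,g$ lie in the fibre over $\omega$, and suppose that $f(x)>g(x)$ for some site $x$. Then $f(x)>0$ and $g(x)<1$. By~\eqref{eq:profile}, $f=1$ above the layer of $x$, $g=0$ below it, and $f>g$ on it. So $f\ge g$ everywhere and $M(\omega,f)>M(\omega,g)$. This proves injectivity.

Now consider the function that equals $1$ above this layer, $0$ below it and $\frac12(f(x)+g(x))$ on it. It belongs to the fibre, and its value under $M$ is strictly between $M(\omega,g)$ and $M(\omega,f)$. The image of the fibre is thus a compact subset of $[0,1]$ that contains $0$ and $1$ and has a point between any two of its points. So it is $[0,1]$.

Hence $(\omega,f)\mapsto(\omega,M(\omega,f))$ is a continuous bijection of compact Hausdorff spaces $\calP_v\to\Omega_0\times[0,1]$. It sends $\{f=0\}$ to $\Omega_0\times\{0\}$.
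\end{proof}

Define $\phi\in C_0(\calP_v^\times)$ by $\phi(\omega,f)=f(0)$. Its restriction to $H_v$ is $\Pi_v$.

\begin{lemma}\label{lem:layer}
The set $T=\{0<\phi<1\}$ is clopen in $O_v$ and meets every orbit of $O_v$. The map $(z,f,x)\mapsto(f(0),z,x)$ identifies the reduction of $(Z*O_v)\rtimes\calG$ to $Z*T$ with $(0,1)\times(Z\rtimes\Upsilon_v)$.
\end{lemma}
\begin{proof}
The set $T$ is open, and any point of $O_v$ is moved into $T$ by translating a site of its partially filled layer to the origin.

For $s\in[0,1]$ let $f_{\omega,s}(x)$ be $0$, $s$ or $1$ according as $v\cdot x$ is negative, zero or positive. By admissibility, $(s,\omega)\mapsto(\omega,f_{\omega,s})$ is a continuous injection of the compact space $[0,1]\times\Omega_0$ into $\calP_v$. Its image meets $O_v$ exactly in $T$. Therefore $T$ is closed in $O_v$ and homeomorphic to $(0,1)\times\Omega_0$.

Finally, let $0<s<1$. Then $(\omega,f_{\omega,s})-x$ lies in $T$ if and only if $v\cdot x=0$, and in that case it equals $(\omega-x,f_{\omega-x,s})$.
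\end{proof}

\subsection{The exact sequence}

\begin{proof}[Proof of Theorem~\ref{thm:halfspace}]
Write $B=B_v(Z)$. By the first condition in~\eqref{eq:profile}, $\phi(w-x)=\phi(w)$ whenever $v\cdot x=0$. So $\phi$ commutes with $B$ in the multiplier algebra of $A(Z*\calP_v^\times)$. For $g\in C_0(0,1]$ we have $g(\phi)\in C_0(\calP_v^\times)$, and hence $g(\phi)b\in A(Z*\calP_v^\times)$ for $b\in B$. We obtain a $*$-homomorphism $\Phi(g\otimes b)=g(\phi)b$. The restriction of $\Phi(g\otimes b)$ to $Z*H_v$ is $g(1)\Pi_vb$. Thus $j$ is a $*$-homomorphism, and we have a morphism of semisplit extensions
\[
\begin{CD}
0@>>>C_0(0,1)\otimes B@>>>C_0(0,1]\otimes B@>{\mathrm{ev}_1}>>B@>>>0\\
@.@V{\Phi_0}VV@V{\Phi}VV@V{j}VV@.\\
0@>>>A(Z*O_v)@>>>A(Z*\calP_v^\times)@>>>A(Z*H_v)@>>>0.
\end{CD}
\]

The upper middle algebra is a cone. The lower middle algebra is $KK$-contractible by Lemmas~\ref{lem:interval} and~\ref{lem:vanishing}. By (K1), the classes $\epsilon_1$ and $\epsilon_2$ of the upper and lower rows are invertible. By Lemma~\ref{lem:layer}, $\Phi_0$ is an isomorphism onto a full corner, so $[\Phi_0]$ is invertible as well. Naturality gives
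\[
  [j]\ot\epsilon_2=\epsilon_1\ot[\Phi_0],
\]
and therefore $[j]$ is invertible. For $Z=\Omega_0$, the map $j$ takes values in the full corner $\calT_v$, which gives the second claim.

The composition of $j$ with the quotient map of~\eqref{eq:extension} is $i$. Substituting $K_*(B)$ for $K_*(A(Z*H_v))$ in the long exact sequence of~\eqref{eq:extension} finishes the proof.
\end{proof}

We have $C_0(Z)\subset B_v(Z)$, with equality for generic $v$. This gives the form of the theorem that we will iterate.

\begin{cor}\label{cor:generic}
For admissible $v$ and every $\calG$-space $Z$, the kernel of $\partial_v$ on $K_*(A(Z))$ contains $\Ran(\iota_Z)_*$. If $v$ is generic, the two groups are equal.
\end{cor}

\section{Boundary maps with higher codimension}\label{sec:higher}

Throughout this section $\Omega$ has finite local complexity.

\subsection{The dimension of a phase}
The Voronoi cells of a Delone set $\omega$ and their faces form a locally finite complex of convex polytopes of diameter at most $2R$. Let $\Vor_l(\omega)$ be the union of the faces of dimension at most $l$. The faces meeting a given ball are determined by a bounded patch, so they are locally constant in $\omega\in\Omega_0$. It follows that
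\[
  \calR_l=\{(\omega,u)\in\calR:u\in\Vor_l(\omega)\}
\]
is closed and invariant, with $\emptyset=\calR_{-1}\subset\calR_0\subset\dots\subset\calR_d=\calR$.

\begin{defn}
Let $0\le k\le d$. A class $\xi\in K_n(A)$ has \emph{dimension at most $k$} if $\xi\ot\theta\in K_{n-d}(A(\calR))$ restricts to zero on $\calR_{d-k-1}$. We denote the group of such classes by $F_kK_n(A)$.
\end{defn}

This definition involves no boundary. The groupoid $\calR\rtimes\calG$ is the equivalence relation of the local homeomorphism $\calR\to\Omega$, $(\omega,u)\mapsto\omega-u$. For $\sigma=1$, the class $\theta$ therefore gives the usual isomorphism $K_n(A)\cong K^{d-n}(\Omega)$, and
\begin{equation}\label{eq:skeleton}
  F_kK_n(A)\cong\Ker\big(K^{d-n}(\Omega)\to K^{d-n}(\Omega^{(d-k-1)})\big),\qquad\Omega^{(l)}=\{\omega\in\Omega:0\in\Vor_l(\omega)\}.
\end{equation}
This is a filtration of Atiyah--Hirzebruch type; compare~\cite{SB}. The complement of the Voronoi $(d-k-1)$-skeleton is a thickening of the dual $k$-skeleton, which explains the terminology.

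\begin{thm}\label{thm:kernel}
Let $\Omega$ have finite local complexity and let $V=(v_1,\dots,v_m)$ be linearly independent unit vectors, $1\le m\le d$. Then
\[
  F_{m-1}K_n(A)\subset\Ker\big(\partial_V\colon K_n(A)\to K_{n-m}(A(Y_V))\big),
\]
with equality if $v_1,\dots,v_m$ are generic. Moreover,
\[
  F_0K_n(A)=\Ran\big(K_n(C(\Omega_0))\to K_n(A)\big),\qquad F_{d-1}K_n(A)=\{\xi:\xi\ot_A\lambda=0\}.
\]
\end{thm}

The proof uses two properties of the Voronoi skeleta.

\begin{lemma}\label{lem:strata}
For $0\le l\le d$, the $\calG$-space $\calR_l\setminus\calR_{l-1}$ has a marking $\nu$ with $|\nu(\omega,u)-u|\le R$.
\end{lemma}
\begin{proof}
Let $\nu(\omega,u)$ be the lexicographically first site of $\omega$ among those nearest to $u$. The lexicographic order is translation invariant, so $\nu$ is equivariant. The set of nearest sites is constant on the relative interior of a Voronoi face. Hence $\nu$ is locally constant on $\calR_l\setminus\calR_{l-1}$.
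\end{proof}

\begin{lemma}\label{lem:radial}
For $0\le l\le d$ and every $\calG$-space $Z$, the restriction map
\[
 C_0(Z*\calR_l)\to C_0(Z*\calR_{l-1})
\]
is zero on $K$-theory.
\end{lemma}
\begin{proof}
We may assume $l\geq1$. It suffices to construct a proper continuous map
\[
  \Psi\colon\calR_{l-1}\times[0,\infty)\to\calR_l
\]
over $\Omega_0$ that is the inclusion at $t=0$. The restriction map then factors through the contractible algebra $C_0((Z*\calR_{l-1})\times[0,\infty))$. No equivariance is needed. We use the projection method of Federer and Fleming~\cite{FF}.

Let $\calC$ be the set of polytopes that occur as a Voronoi face of some $\omega\in\Omega_0$. It is countable by finite local complexity. Call a subset of $\R^d$ \emph{thin} if it is a countable union of affine subspaces of dimension at most $l$. For $k=d,d-1,\dots,l$ we construct a thin set $N_k$ and a proper continuous map $\Psi_k\colon\calR_{l-1}\times[0,\infty)\to\calR_k$ over $\Omega_0$. It will be the inclusion at $t=0$ and take values in $\Omega_0\times N_k$.

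Put $\Psi_d(\omega,u,t)=(\omega,(1+t)u)$. Since $0\in\omega$, we have $|u|\ge r/2$ on $\calR_{d-1}$, so $\Psi_d$ is proper. For $N_d$ take the union of the linear spans of the members of $\calC$ of dimension at most $l-1$.

Suppose $\Psi_k$ is given and $k>l$. For each $k$-dimensional $C\in\calC$, choose a point $b_C\notin N_k$ in the relative interior of $C$. Define a map
\[
 \varrho\colon\calR_k\cap(\Omega_0\times N_k)\to\calR_{k-1}
\]
that is the identity on $\calR_{k-1}$ and projects each $k$-face $C$ radially from $b_C$ to its boundary. Near any point only finitely many faces occur, and they are locally constant in $\omega$. So $\varrho$ is continuous. It moves points by at most $2R$, so $\Psi_{k-1}=\varrho\circ\Psi_k$ is proper. It is still the inclusion at $t=0$.

Let $L$ be one of the affine subspaces that make up $N_k$. The radial projection of $L\cap C$ lies in the union of the sets $\aff(\{b_C\}\cup L)\cap\aff(C')$, where $C'$ runs over the facets of $C$. The space $\aff(\{b_C\}\cup L)$ has dimension at most $l+1$, and it is not contained in $\aff(C')$ because $b_C\notin\aff(C')$. These intersections therefore have dimension at most $l$. Adding all of them to $N_k$ gives a suitable thin set $N_{k-1}$. Finally, take $\Psi=\Psi_l$.
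\end{proof}

\subsection{The kernel of the iterated boundary map}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We abbreviate $K_*(A(Z))$ to $K[Z]$. Let $\xi\in K_n(A)$ and put $\zeta=\xi\ot\theta\in K[\calR]$. By Lemmas~\ref{lem:height}(2) and~\ref{lem:distance},
\[
 \partial_{v_m}\cdots\partial_{v_1}\zeta=\pm(\partial_V\xi)\ot\theta_{Y_V}.
\]
Corollary~\ref{cor:thom} then gives
\begin{equation}\label{eq:transfer}
  \partial_V\xi=0\iff\partial_{v_m}\cdots\partial_{v_1}\zeta=0 .
\end{equation}

\emph{The inclusion.} Let $\calU_m=\calR\setminus\calR_{d-m}$. We show by induction on $m$ that any composition of $m$ boundary maps vanishes on $K[Z*\calU_m]$, for every $Z$. The case $m=0$ holds because $\calU_0=\emptyset$.

The set $\calU_{m-1}$ is open in $\calU_m$, and its complement $D=\calR_{d-m+1}\setminus\calR_{d-m}$ is marked by Lemma~\ref{lem:strata}. By Lemma~\ref{lem:marked} and Corollary~\ref{cor:generic}, $\partial_{v_1}$ vanishes on $K[Z*D]$. For $\kappa\in K[Z*\calU_m]$, the class $\partial_{v_1}\kappa$ therefore restricts to zero on $Z*Y_{v_1}*D$. By exactness it comes from $K[Z*Y_{v_1}*\calU_{m-1}]$. The induction hypothesis for $Z*Y_{v_1}$ shows that $\partial_{v_m}\cdots\partial_{v_2}$ annihilates it.

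If $\xi\in F_{m-1}K_n(A)$, then $\zeta$ comes from $K[\calU_m]$. So $\partial_V\xi=0$ by~\eqref{eq:transfer}.

\emph{Equality for generic directions.} We claim that for generic $v$, every $Z$ and $0\le l\le d$,
\begin{equation}\label{eq:step}
  \kappa\in K[Z*\calR_l]\ \text{ and }\ \partial_v\kappa=0\quad\Longrightarrow\quad\kappa|_{Z*\calR_{l-1}}=0 .
\end{equation}
Indeed, by Corollary~\ref{cor:generic} the class $\kappa$ comes from $K_*(C_0(Z*\calR_l))$. Restriction commutes with the inclusions $\iota$, so Lemma~\ref{lem:radial} gives the claim.

Suppose that all $v_j$ are generic and $\partial_V\xi=0$. By~\eqref{eq:transfer}, we may apply~\eqref{eq:step} with $v=v_m$, $l=d$, $Z=Y_{v_1}*\dots*Y_{v_{m-1}}$ and $\kappa=\partial_{v_{m-1}}\cdots\partial_{v_1}\zeta$. As boundary maps commute with restriction, we obtain
\[
  \partial_{v_{m-1}}\cdots\partial_{v_1}\big(\zeta|_{\calR_{d-1}}\big)=0 .
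\]
Each further application of~\eqref{eq:step} removes one boundary map and lowers the skeleton by one. After $m$ applications in total, $\zeta|_{\calR_{d-m}}=0$. That is, $\xi\in F_{m-1}K_n(A)$.

\emph{The groups $F_0$ and $F_{d-1}$.} Generic directions exist, so the case $m=1$ and Corollary~\ref{cor:generic} identify $F_0$. If $\xi\in F_{d-1}K_n(A)$, then $\partial_V\xi=0$ for any basis $V$, and Theorem~\ref{thm:factorisation} gives $\xi\ot\lambda=0$.

For the converse, let $\calR'=\{(\omega,u)\in\calR:u\in\omega\}$. This closed invariant subspace is marked by $u$, and the zero set of the marking is $\Xi=\Omega_0\times\{0\}$. Proposition~\ref{prop:general} with $W=\calR$ and $m=d$ gives $\lambda=\theta\ot[E_\Xi]$. Since $E_\Xi=A(\calR')1_\Xi$, the class $[E_\Xi]$ is restriction to $\calR'$ followed by a Morita equivalence. So $\xi\ot\lambda=0$ implies $\zeta|_{\calR'}=0$. Let $\nu$ be the marking of $\calR_0$ from Lemma~\ref{lem:strata}. The maps
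\[
  (\omega,u)\mapsto\big(\omega,(1-t)u+t\,\nu(\omega,u)\big),\qquad 0\le t\le1,
\]
form a proper equivariant homotopy from the inclusion $\calR_0\to\calR$ to a map with values in $\calR'$. Hence $\zeta|_{\calR_0}=0$, as required.
\end{proof}

\section{Applications to topological phases}\label{sec:applications}

A gapped Hamiltonian over $A$ determines a class in $K_n(A)$, where $\F$ and $n$ depend on its symmetries~\cite{Kellendonk}. We call a class \emph{$v$-layered} if it comes from $K_n(C^*_r(\Upsilon_v,\sigma))$ and \emph{atomic} if it comes from $K_n(C(\Omega_0))$. For generic $v$ the two notions agree.

\subsection{Boundary spectrum}
We spell out the spectral meaning of Theorem~\ref{thm:halfspace} for $\F=\C$ and no symmetries. The passage from boundary classes to spectra is standard; compare~\cite{PSB,OPS}. A \emph{half-space Hamiltonian} for $h\in M_N(A)$ is a self-adjoint lift of $h$ to $M_N(\calT_v)$. Equivalently, it is the sum of $\Pi_vh\Pi_v$ and a self-adjoint boundary term in $M_N(\calE_v)$.

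\begin{cor}\label{cor:gap}
Let $v$ be admissible and let $h\in M_N(A)$ be self-adjoint. Let $\Delta\ni0$ be an open interval disjoint from its spectrum, and put $P=\chi_{(-\infty,0)}(h)$.
\begin{enumerate}
\item If $[P]$ is not $v$-layered, the spectrum of every half-space Hamiltonian for $h$ contains $\Delta$.
\item If $[P]$ is $v$-layered, then $h\oplus(-1_k)\oplus1_k$ has an invertible half-space Hamiltonian for some $k$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that a half-space Hamiltonian has a point of $\Delta$ outside its spectrum. Its spectral projection below that point lifts $P$, so $\partial_v[P]=0$. By Theorem~\ref{thm:halfspace}, $[P]$ is $v$-layered. This proves (1).

For (2), write $[P]=[Q]-[1_l]$ with $Q$ a projection over $C^*_r(\Upsilon_v,\sigma)$. For large $k$, the projection $P'=P\oplus1_k\oplus0_k$ is homotopic to $Q'=Q\oplus1_{k-l}\oplus0$ in $M_{N+2k}(A)$. So $P'=UQ'U^*$ for a unitary $U$ connected to the identity. Lift $U$ to a unitary $\hat U$ over $\calT_v$. Then $\hat P=\hat Uj(Q')\hat U^*$ is a projection lifting $P'$. Choose a positive invertible lift $b$ of $|h|\oplus1_{2k}$. The element $(1-\hat P)b(1-\hat P)-\hat Pb\hat P$ is self-adjoint and invertible, and it lifts $h\oplus(-1_k)\oplus1_k$.
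\end{proof}

The spectrum in Corollary~\ref{cor:gap} is taken in $\calT_v$, so it refers to all cuts together. Typically a single sample already sees all of it. For $\omega\in\Omega$, moving a site to the origin gives a representation $\pi_\omega^+$ of $\calT_v$ on $\ell^2(S_v(\omega))$.

\begin{prop}\label{prop:sample}
If $\{\omega-y:y\in v^\perp\}$ is dense in $\Omega$, then $\pi_\omega^+$ is faithful. Suppose that $d\ge2$ and that $\Omega$ has an ergodic invariant probability measure with full support. Then for all but countably many $v$, this density holds for almost every $\omega$.
\end{prop}
\begin{proof}
The regular representation at a point with dense orbit is faithful. So we show that the orbit $\{(\omega-x,S_v(\omega)-x):x\in\omega\}$ is dense in $H_v$. The pairs $(\omega',\{v\cdot x\ge t\})$ with $\omega'\in\Omega_0$ and $t\notin v\cdot\omega'$ are dense in $H_v$. Given such a pair, choose $y_n\in v^\perp$ with $\omega-y_n\to\omega'-tv$, and sites $x_n\in\omega$ with $x_n-y_n\to-tv$. Then $\omega-x_n\to\omega'$, and $S_v(\omega)-x_n$ is the cut at height $-v\cdot x_n\to t$. No site of $\omega'$ has height $t$, so these cuts converge to the given pair.

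The last claim follows from an argument of Pugh and Shub~\cite{PS}. The $v^\perp$-invariant functions of mean zero form the spectral subspace of $L^2(\Omega)$ belonging to $\R v\setminus\{0\}$. Different lines give orthogonal subspaces, so only countably many of them are non-zero. For all other $v$ the group $v^\perp$ acts ergodically. As the measure has full support, almost every $v^\perp$-orbit is then dense.
\end{proof}

In particular, take a lattice with finite local complexity in dimension $d\geq2$ that carries such a measure. For almost every direction and almost every sample, each bulk gap with non-atomic class is completely filled, whatever boundary term in $M_N(\calE_v)$ is added. By Corollary~\ref{cor:gap}(2), no other $K$-theory class forces this.

\subsection{Examples}
With finite local complexity $\Omega_0$ is totally disconnected, so $K_n(C(\Omega_0))=C(\Omega_0,K_n(\F))$. Theorem~\ref{thm:halfspace} then has the following consequence.

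\begin{cor}
Let $\Omega$ have finite local complexity and let $v$ be generic. In the complex case there is an exact sequence
\[
  0\to K_1(A)\xrightarrow{\ \partial_v\ }K_0(\calE_v)\to C(\Omega_0,\Z)\to K_0(A)\xrightarrow{\ \partial_v\ }K_1(\calE_v)\to0 .
\]
In the real case $\partial_v$ is injective on $K_n(A)$ for $n\equiv3,5,6,7\pmod 8$.
\end{cor}

\begin{example}[Penrose tilings]
For the Penrose hull with $\F=\C$ and $\sigma=1$, Anderson and Putnam~\cite{AP} found $K_1(A)\cong\Z^5$. The pairing with $\lambda$ vanishes on this group, since it takes values in $K_1(C(\Omega_0))=0$. So the factorisation of $\lambda$ gives no information on chiral phases. By the corollary, every non-zero class in $\Z^5$ has a non-zero boundary class, for all but countably many directions.
\end{example}

\begin{example}[Periodic lattices]
For $\Z^d$ with $\sigma=1$, the spaces $\Omega^{(l)}$ are translates of the standard skeleta of the torus. The stable splitting of the torus and~\eqref{eq:skeleton} give
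\[
  K_n(A)\cong\bigoplus_{J\subset\{1,\dots,d\}}K_{n-|J|}(\F),\qquad F_kK_n(A)\cong\bigoplus_{|J|\le k}K_{n-|J|}(\F).
\]
A generic boundary of codimension $m$ therefore detects exactly the summands with $|J|\ge m$.

For time-reversal invariant fermions in dimension three, $\F=\R$, $n=4$ and $K_4(A)\cong\Z\oplus\Z_2^3\oplus\Z_2$. For a generic surface, $\partial_v$ is injective on the torsion subgroup, which contains the three weak invariants as well as the strong one. For $v=e_3$, Theorem~\ref{thm:halfspace} shows that the kernel also contains the weak class with $J=\{1,2\}$. So genericity cannot be dropped from Theorem~\ref{thm:kernel}.
\end{example}

\end{document}
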